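\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\title{The uniqueness of the locally covariant Dirac field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\cat}[1]{\ensuremath{\mathfrak{#1}}}
\newcommand{\func}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Dev}{\func{Dev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}

\begin{document}

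\maketitle

\begin{abstract}
We prove that the category of connected globally hyperbolic spacetimes, with or
without spin structures, has a contractible nerve in every dimension $d\ge 3$,
and that this fails for $d=2$. In particular the cohomological obstruction that
Sanders found to the uniqueness of the locally covariant Dirac field vanishes.
In four dimensions we go on to classify all locally covariant spinor bundles
with connection and all Dirac structures, of arbitrary rank. It follows that the
whole Dirac field theory, including its unobservable fields, is unique up to
natural isomorphism.
\end{abstract}

\section{Introduction}\label{sec_intro}

A locally covariant quantum field theory \cite{BFV} is a functor on a category
of spacetimes. To define one it is not enough to construct an algebra on each
spacetime: one must also say how embeddings act, and for spinor fields this
involves choices of sign. Sanders \cite{Sanders} analysed these choices for the
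free Dirac field in four dimensions. He showed that the Dirac structures of rank
four are counted by $H^1(\cat{SSpac};\Z_2)$, the first cohomology group of the
category of spin spacetimes, and that they all lead to the same theory of even
observables (\cite{Sanders} Theorems 3.15 and 4.7). The group itself was left
undetermined, and with it the uniqueness of the field algebra. He also expected
that more general spinor fields would call for non-Abelian cohomology
(\cite{Sanders} Remark 3.16).

In this paper we determine the entire homotopy type of the category. Its nerve
is contractible in every dimension $d\ge 3$, with or without spin structures
(Theorem \ref{thm_main}). The cohomology therefore vanishes in all positive
degrees, and all non-Abelian $1$-cocycles are trivial. The bound on the
dimension is sharp (Proposition \ref{prop_two}).

We then solve the classification problems in four dimensions. A locally
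covariant spinor bundle, with its connection, is always the standard functor of
a single representation of the Spin group (Theorem \ref{thm_spinor}). A Dirac
structure of any rank is a direct sum of copies of the standard one (Theorem
\ref{thm_Dirac}), so the restriction to observables in the uniqueness theorem of
\cite{Sanders} can be dropped (Corollary \ref{cor_quantum}). These results need
more than the vanishing of $H^1$, because we do not presuppose that two such
structures agree on each individual spacetime.

Apart from \cite{Sanders}, the closest earlier result known to us is that of
Fewster and Verch \cite{FV}, who proved that the category of spacetimes is
connected, using the deformation argument of \cite{FNW}, and who suggested a
study of its cohomology. Related categories have a rich topology. The monoid of
self-embeddings of $\R^n$ has the homotopy type of Haefliger's classifying space
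\cite{Segal}, there is a Riemannian analogue of this \cite{Carchedi}, and the
diamonds in a fixed spacetime detect its fundamental group \cite{Ruzzi}.
Cohomology of a different kind, that of groups acting on the category of
spacetimes, appears in \cite{Fewster}. Our classification of spinor bundles is
similar in spirit to the classification of natural bundles
\cite{PalaisTerng,Janssens}, but the hypotheses and the proof are different.

The connectedness of the spacetimes, which is part of the definition in
\cite{Sanders}, is what makes the problem non-trivial. If disjoint unions are
allowed, the morphisms $M\rightarrow M\sqcup M_0\leftarrow M_0$ contract the
category onto Minkowski spacetime $M_0$. Our proof replaces the disjoint union
by connected sums along spacelike hypersurfaces, performed on a whole finite
diagram of spacetimes at once. For this we first have to show that the
hypersurfaces can be chosen compatibly.

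Section \ref{sec_math} collects the geometric and homotopical tools. Section
\ref{sec_cohom} proves the contractibility of the nerve and treats the two
dimensional case. The applications to spinor bundles, Dirac structures and the
quantum field follow in section \ref{sec_unique}, and section \ref{sec_concl}
summarises what has been obtained. One gluing argument is postponed to appendix
\ref{sec_proof}.

\section{Mathematical preliminaries}\label{sec_math}

This section fixes our conventions, states the results that we take from the
literature and introduces a spatial description of spacetimes that is well
suited to cutting and pasting.

\subsection{Spacetimes and spin structures}\label{ssec_spac}

Let $d=n+1\ge 2$. The objects of $\cat{Spac}^d$ are the connected, oriented and
time-oriented globally hyperbolic Lorentzian manifolds of dimension $d$ and
signature $(+,-,\ldots,-)$. Its morphisms are the isometric embeddings which
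preserve both orientations and have a causally convex image. For $d\ge 3$ we
regard a spin structure on $M$ as a double covering of the bundle
$F_+^{\uparrow}M$ of oriented, time-oriented orthonormal frames which is
connected over each fiber. Such a covering is a principal $Spin^0_{1,n}$-bundle.
The objects of $\cat{SSpac}^d$ are spacetimes with a spin structure, and a
morphism is a morphism of $\cat{Spac}^d$ together with a lift of its action on
frames. For $d=4$ this is the category $\cat{SSpac}$ of
\cite{Sanders}.\footnote{Underlying sets are taken from a fixed universe, so that
all nerves exist. The homotopy type does not change if we pass to an equivalent
small category.}

A \emph{hypersurface} is non-empty, smooth and embedded. It need not be closed,
and it has no boundary unless we say so. A set is \emph{acausal} if no causal
curve meets it twice. By causal convexity, morphisms map acausal sets to acausal
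sets. Standard causality theory, such as the closedness of the causal relation
and the acausality of spacelike Cauchy surfaces, can be found in \cite{ONeill}
Ch.~14. We also need the following results of Bernal and S\'anchez
(\cite{BS1} Theorem 1.1, \cite{BS2} Theorem 1.1 and Remark 4.14).

\begin{theorem}\label{thm_BS}
Let $M$ be an object of $\cat{Spac}^d$.
\begin{enumerate}
\item $M$ is isometric to $\R\times\Sigma$ with a metric $\beta\,dt^2-k_t$, where
$\beta$ is smooth and positive, $k_t$ is a smooth family of Riemannian metrics,
$\partial_t$ is future pointing and each $\{t\}\times\Sigma$ is a Cauchy surface.
\item Every compact acausal spacelike hypersurface with boundary in $M$,
connected or not, is contained in a smooth spacelike Cauchy surface.
\end{enumerate}
\end{theorem}

In such a splitting the projection onto $\Sigma$ restricts to an orientation
preserving open embedding on every acausal spacelike hypersurface. This
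embedding is onto if the hypersurface is compact or a Cauchy surface, so in
these cases the hypersurface is the graph of a smooth function on $\Sigma$.

\begin{lemma}\label{lem_convex}
Let $N$ be an open subset of a time-oriented Lorentzian manifold $M$. Suppose
that $S\subset N$ is acausal in $M$ and is met by every inextendible causal curve
of $N$. Then $N$ is causally convex in $M$.
\end{lemma}
\begin{proof*}
Let $\gamma$ be an inextendible causal curve of $M$. On each component of
$\gamma^{-1}(N)$ it restricts to an inextendible causal curve of $N$, which meets
$S$. As $\gamma$ meets $S$ at most once, $\gamma^{-1}(N)$ has at most one
component.
\end{proof*}

\subsection{Some homotopy theory of categories}\label{ssec_hom}

We write $|\cat{C}|$ for the geometric realisation of the nerve of a category
$\cat{C}$, and we call $\cat{C}$ \emph{contractible} if $|\cat{C}|$ is. The
cohomology of $\cat{C}$, as used in \cite{Sanders}, is that of $|\cat{C}|$.

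\begin{definition}
A \emph{diagram} in $\cat{C}$ is a functor $P\rightarrow\cat{C}$, where $P$ is a
non-empty finite partially ordered set. Two diagrams on $P$ are \emph{homotopic}
if they are joined by a finite chain of natural transformations, pointing in
either direction. A diagram is \emph{null} if it is homotopic to a constant one.
\end{definition}

We will use four standard facts. The second is simplicial approximation
(\cite{GJ} section III.4) and the others are in \cite{Quillen} \S 1.
\begin{enumerate}
\item[(H1)] Homotopic diagrams induce homotopic maps $|P|\rightarrow|\cat{C}|$.
\item[(H2)] Every map from a sphere to $|\cat{C}|$ is homotopic to one induced by
a diagram $P\rightarrow\cat{C}$, where $|P|$ is a subdivision of the sphere. By
(H1) and Whitehead's Theorem, a non-empty category is therefore contractible if
all its diagrams are null.
\item[(H3)] Let $\func{H}$ be a functor from $\cat{C}$ to partially ordered sets.
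Let $\hat{\cat{C}}$ be the category of pairs $(c,S)$ with $S\in\func{H}(c)$, whose
morphisms $(c,S)\rightarrow(c',S')$ are the $\chi:c\rightarrow c'$ with
$\func{H}(\chi)S\le S'$. If each $\func{H}(c)$ is contractible, then
$|\hat{\cat{C}}|\rightarrow|\cat{C}|$ is a homotopy equivalence. (This is
Quillen's Theorem A for a cofibered functor.)
\item[(H4)] If $|\cat{C}|$ is simply connected, every functor from $\cat{C}$ to a
groupoid is naturally isomorphic to a constant functor.
\end{enumerate}

Given a diagram of connected manifolds $\Sigma_p$ and open embeddings
$\phi_{qp}:\Sigma_p\rightarrow\Sigma_q$, $p\le q$, a \emph{subdiagram} consists
of non-empty connected open sets $\Sigma'_p\subset\Sigma_p$ with
$\phi_{qp}(\Sigma'_p)\subset\Sigma'_q$. We write $\Subset$ for relatively compact
inclusion.

\begin{lemma}\label{lem_shrink}
Every such diagram has a subdiagram with $\Sigma'_p\Subset\Sigma_p$ for all $p$.
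\end{lemma}
\begin{proof*}
Choose $\Sigma'_q$ after all $\Sigma'_p$ with $p<q$ have been chosen. The images
of their closures form a compact subset of $\Sigma_q$, and in a connected manifold
every compact set lies in a non-empty, connected, relatively compact open set.
\end{proof*}

\subsection{Slabs and their developments}\label{ssec_slab}

From now until the end of subsection \ref{ssec_main} we assume $n\ge 2$ and let
$\cat{C}$ be either $\cat{Spac}^d$ or $\cat{SSpac}^d$. In the first case all
references to spin structures are to be ignored.

\begin{definition}
Let $\epsilon>0$ and $I:=(-\epsilon,\epsilon)$. A \emph{slab} is a connected
oriented $n$-manifold $\Sigma$ with a smooth family $(h_t)_{t\in I}$ of Riemannian
metrics and a spin structure. The latter is a double covering of the bundle
$F_+\Sigma$ of all oriented frames which is connected over each fiber. A morphism
of slabs is an orientation preserving open embedding which is isometric for every
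$t$, together with a lift of its action on frames. We denote this category by
$\cat{Slab}_{\epsilon}$.

The \emph{development} $\Dev(\Sigma)$ is the domain of dependence of
$\{0\}\times\Sigma$ in $(I\times\Sigma,\,dt^2-h_t)$.
\end{definition}

The set $\{0\}\times\Sigma$ is acausal, because $t$ increases along future
pointing causal curves. Hence $\Dev(\Sigma)$ is open and globally hyperbolic, and
each of its inextendible causal curves meets $\{0\}\times\Sigma$ (\cite{ONeill}
Ch.~14). In particular it is homotopy equivalent to $\Sigma$. Projecting the
spacelike vectors of a frame to $T\Sigma$ gives a map
$F^{\uparrow}_+\Dev(\Sigma)\rightarrow F_+\Sigma$, along which we pull back the
spin structure. In the other direction, a spacelike hypersurface $S\subset M$
obtains a spin structure through the map $F_+S\rightarrow F^{\uparrow}_+M$ which
applies the Gram-Schmidt procedure and adds the future pointing unit normal.

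\begin{lemma}\label{lem_dev}
\begin{enumerate}
\item $\Dev$ is a functor $\cat{Slab}_{\epsilon}\rightarrow\cat{C}$.
\item Let $(M_p,\psi_{qp})$ be a diagram in $\cat{C}$, let $S_p\subset M_p$ be
connected acausal spacelike hypersurfaces with $\psi_{qp}(S_p)\subset S_q$ and let
$S'_p\Subset S_p$ be a subdiagram. For sufficiently small $\epsilon$ the $S'_p$
form a diagram in $\cat{Slab}_{\epsilon}$, and the normal exponential maps define
a natural transformation $\Dev(S'_p)\rightarrow M_p$.
\end{enumerate}
\end{lemma}
\begin{proof*}
Let $\phi:\Sigma\rightarrow\Sigma'$ be a morphism of slabs and
$N:=(\id\times\phi)(\Dev(\Sigma))$. An inextendible causal curve of
$I\times\Sigma'$ which enters $N$ contains an inextendible causal curve of $N$, so
it meets $\{0\}\times\phi(\Sigma)$. Thus $N\subset\Dev(\Sigma')$, and $N$ is
causally convex by Lemma \ref{lem_convex}. The lift of $\phi$ pulls back to a lift
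of $\id\times\phi$, compatibly with composition.

For the second item, relative compactness gives an $\epsilon$ for which all normal
exponential maps $e_p:I\times S'_p\rightarrow M_p$ are open embeddings. By the
Gauss Lemma $e_p^*g_p=dt^2-h^p_t$, which defines the slabs. Isometries preserve
normal geodesics, so $\psi_{qp}\circ e_p=e_q\circ(\id\times\psi_{qp})$ and the
$\psi_{qp}$ restrict to morphisms of slabs. Lemma \ref{lem_convex} shows that
$e_p(\Dev(S'_p))$ is causally convex. Finally, the spin structure of $\Dev(S'_p)$
and the one pulled back by $e_p$ are canonically identified over the frames at
$t=0$ whose first vector is $\partial_t$. The inclusion of these frames in
$F^{\uparrow}_+\Dev(S'_p)$ is a homotopy equivalence, so the identification
extends uniquely. Uniqueness implies naturality in $p$.
\end{proof*}

\begin{remark}\label{rem_extend}
The metrics of a slab are easily extended. Let $\Sigma'\Subset\Sigma$ be open and
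let $j$ be an open embedding of $\Sigma$ in a manifold which carries a family of
metrics $h^0_t$. If $\theta\in C_0^{\infty}(j(\Sigma),[0,1])$ equals $1$ on
$j(\Sigma')$, then the family $\theta\,j_*h_t+(1-\theta)h^0_t$ agrees with $j_*h_t$
on $j(\Sigma')$ and with $h^0_t$ outside a compact subset of $j(\Sigma)$.
\end{remark}

\section{The cohomology of the category of spin spacetimes}\label{sec_cohom}

We contract the category $\cat{C}$ in two stages. The first shows that there is no
homotopical obstruction to equipping spacetimes with compatible spacelike
hypersurfaces. The second joins all hypersurfaces in a diagram to one fixed slab.

\subsection{The choice of a spacelike hypersurface}\label{ssec_hyp}

Let $\func{H}(M)$ be the set of connected acausal spacelike hypersurfaces of $M$,
ordered by inclusion. Taking images under morphisms makes $\func{H}$ a functor on
$\cat{C}$. We stress that $\func{H}(M)$ carries no topology, so a continuous
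deformation of hypersurfaces does not by itself give a homotopy of diagrams. We
will break such a deformation into steps which each leave a subdiagram
fixed.\footnote{This is a version of the fragmentation technique familiar from
the theory of foliations, cf.\ \cite{Thurston}. The deformation itself is a smooth
form of the truncation of Cauchy surfaces in \cite{BS2} Theorem 3.8.}

\begin{proposition}\label{prop_hyp}
If $d\ge 3$, then $\func{H}(M)$ is contractible for every $M$.
\end{proposition}
\begin{proof*}
Split $M=\R\times\Sigma$ as in Theorem \ref{thm_BS}. Call $f\in C^{\infty}(\Sigma)$
\emph{spacelike} if its graph is spacelike, i.e.\ if its $1$-jet $(f,df)$ takes
values in the open set
\[
\Omega:=\left\{(t,x,\xi)\in\R\times T^*\Sigma\ |\ \beta(t,x)\,|\xi|^2_{k_t}<1\right\}.
\]
The graph of a spacelike function is acausal. Indeed, along a future pointing
causal curve the function $t-f$ has a positive derivative at each of its zeros, so
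it has at most one zero.

Let $(S_p)_{p\in P}$ be a diagram in $\func{H}(M)$. By (H2) it suffices to show that
it is null, and by Lemma \ref{lem_shrink} we may replace it by a subdiagram
$S'_p\Subset S_p$. Each $S'_p$ lies in a compact hypersurface, possibly with
boundary, inside $S_p$. By Theorem \ref{thm_BS} and the comments after it, $S'_p$ is
contained in the graph of a spacelike function $f_p$ on $\Sigma$. Let
$U_p\Subset\Sigma$ be the projection of $S'_p$. These sets are connected and open,
and for $p\le q$ we have $U_p\subset U_q$ and $f_p=f_q$ on $U_p$. We put
$K:=\bigcup_p\overline{U_p}$.

\emph{The deformation.} Choose $\mu\in C^{\infty}(\R)$ with $0\le\mu'\le 1$,
$\mu(u)=u$ for $u\le-1$ and $\mu(u)=0$ for $u\ge 1$. For smooth functions $w>0$ and
$\sigma$ on $\Sigma$ we set
\[
f_p^{\sigma}:=\sigma+w\,\mu(u),\qquad u:=\frac{f_p-\sigma}{w},
\]
which is a smoothed minimum of $f_p$ and $\sigma$. The formula is pointwise, so
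$f_p^{\sigma}=f_q^{\sigma}$ on $U_p$ for $p\le q$. Whenever all $f_p^{\sigma}$ are
spacelike, their graphs over the $U_p$ therefore form a diagram in $\func{H}(M)$,
which we denote by $\Gamma^{\sigma}$.

We claim that $w$ can be chosen so that $f_p^s$ is spacelike for all $p$ and all
constants $s\in\R$. Where $u\ge 1$, the $1$-jet of $f_p^s$ is $(s,0)$, which lies in
$\Omega$. Where $u\le 1$ we have
\[
|f_p^s-f_p|=w\,|\mu(u)-u|\le w,\qquad
|df_p^s-\mu'(u)\,df_p|=|\mu(u)-u\mu'(u)|\,|dw|\le 2|dw|,
\]
with norms taken in $k_0$. At each point $x$ the compact set of jets
$(f_p(x),\lambda\,df_p(x))$, $\lambda\in[0,1]$, $p\in P$, lies in $\Omega$. Hence there
is a continuous function $\eta>0$ on $\Sigma$ such that every jet at $x$ within
distance $\eta(x)$ of this set lies in $\Omega$. It remains to arrange
$w+2|dw|<\eta$. For this we take $w=\sum_{i\ge 1}a_i\zeta_i$, where $(\zeta_i)$ is a
locally finite partition of unity with compact supports and the $a_i>0$ are so
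small that $a_i(\zeta_i+2|d\zeta_i|)<2^{-i}\eta$. This proves the claim.

Since $K$ is compact, there are constants $s_0<s_1$ such that $f_p^{s_0}=s_0$ and
$f_p^{s_1}=f_p$ on $K$ for all $p$. Thus $\Gamma^{s_1}$ is the diagram $(S'_p)$. The
diagram $\Gamma^{s_0}$ is null, because all its members are contained in the element
$\{s_0\}\times\Sigma$ of $\func{H}(M)$.

\emph{The homotopy.} Let $x\in K$. As $n\ge 2$, the sets $U_p\setminus\{x\}$ are
connected. Lemma \ref{lem_shrink} provides a subdiagram
$V^x_p\Subset U_p\setminus\{x\}$, and $O_x:=\Sigma\setminus\bigcup_p\overline{V_p^x}$ is
an open neighbourhood of $x$. Choose points $x_1,\ldots,x_m\in K$ and functions
$\theta_j\in C_0^{\infty}(O_{x_j})$ with $\sum_j\theta_j=1$ on $K$. For
$s\in[s_0,s_1]$ and $a>0$ let
\[
\sigma_j:=s+a(\theta_1+\ldots+\theta_j),\qquad 0\le j\le m.
\]
Off the compact set $L:=\bigcup_j\mathrm{supp}\,\theta_j$ we have
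$f_p^{\sigma_j}=f_p^s$. On $L$, the $1$-jets of the $f_p^s$ with $s\in[s_0,s_1]$ form a
compact subset of $\Omega$, and those of $f_p^{\sigma_j}$ converge to them as
$a\rightarrow 0$, uniformly in $s$. So there is an $a_0>0$, independent of $s$, such
that all $f_p^{\sigma_j}$ are spacelike when $a\le a_0$.

Now $\sigma_{j-1}=\sigma_j$ on every $V_p^{x_j}$. The graphs over these sets form a
common subdiagram of $\Gamma^{\sigma_{j-1}}$ and $\Gamma^{\sigma_j}$, which are therefore
homotopic. Hence $\Gamma^s=\Gamma^{\sigma_0}$ is homotopic to
$\Gamma^{\sigma_m}=\Gamma^{s+a}$. Finitely many such steps lead from $\Gamma^{s_0}$ to
$\Gamma^{s_1}$.
\end{proof*}

\subsection{Connected sums of diagrams}\label{ssec_sum}

A connected sum of $\Sigma$ with a fixed manifold requires the choice of a ball in
$\Sigma$, and this choice cannot be made naturally. We get around this by choosing
one ball for each object of a diagram and using several balls at once.

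\begin{proposition}\label{prop_sum}
If $n\ge 2$, then every diagram in $\cat{Slab}_{\epsilon}$ is null.
\end{proposition}
\begin{proof*}
Let $(\Sigma_p,\phi_{qp})$ be a diagram on $P$. We will construct diagrams $Y_p$,
$X_p$, a single slab $W$ and natural transformations
\begin{equation}\label{eqn_zigzag}
\Sigma_p\longleftarrow Y_p\longrightarrow X_p\longleftarrow W.
\end{equation}

\emph{The slabs $Y_p$.} Choose points $x_r\in\Sigma_r$, $r\in P$, such that for all
$r,r'\le q$:
\begin{enumerate}
\item[(a)] $\phi_{qr}(x_r)$ is not on the boundary of $\phi_{qr'}(\Sigma_{r'})$ in
$\Sigma_q$,
\item[(b)] $\phi_{qr}(x_r)\ne\phi_{qr'}(x_{r'})$ if $r\ne r'$.
\end{enumerate}
The points can be chosen one at a time, because each has to avoid only finitely many
closed nowhere dense sets. Define the finite sets
\[
Z_p:=\bigcup_{q\ge p}\ \bigcup_{r\le q}\phi_{qp}^{-1}\left(\{\phi_{qr}(x_r)\}\right)
\subset\Sigma_p.
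\]
For $p\le q$ we have $\phi_{qp}(x_p)\in Z_q$ and $\phi_{qp}^{-1}(Z_q)\subset Z_p$.
Moreover, no $z\in Z_q$ lies on the boundary of $\phi_{qp}(\Sigma_p)$. Otherwise
$\phi_{q'q}(z)$ would lie on the boundary of $\phi_{q'p}(\Sigma_p)$ for all $q'\ge q$,
contrary to (a).

Let $B(z,\rho)$ be the image of the open ball of radius $\rho$ under the exponential
map of $h_0$ at $z$. Choose $\delta>0$ so small that the $B(z,3\delta)$, $z\in Z_p$, are
pairwise disjoint normal coordinate balls for each $p$, and such that $B(z,3\delta)$
misses $\phi_{qp}(\Sigma_p)$ whenever $p\le q$ and
$z\in Z_q\setminus\phi_{qp}(\Sigma_p)$. Put
\[
Y_p:=\Sigma_p\setminus\bigcup_{z\in Z_p}\overline{B(z,\delta)},
\]
which is connected because $n\ge 2$. Each ball removed from $\Sigma_q$ either misses
$\phi_{qp}(\Sigma_p)$, or it is the image of a ball removed from $\Sigma_p$, since
$\phi_{qp}$ is an isometry. Hence $\phi_{qp}(Y_p)\subset Y_q$, which gives the first arrow
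in (\ref{eqn_zigzag}).

\emph{The slab $W$.} In oriented normal coordinates $v$ around $x_r$ consider the shells
\[
A_r:=\{\delta/2<|v|<2\delta\}\ \supset\ A'_r:=\{2\delta/3<|v|<3\delta/2\}\ \supset\
A''_r:=\{2\delta/3<|v|<\delta\}.
\]
In the sphere $S^n$ choose pairwise disjoint oriented coordinate balls of radius $3\delta$,
one for each $r\in P$. Let $i_r$ embed $A_r$ in the $r$-th ball by the inversion
$v\mapsto\delta^2v/|v|^2$ followed by a reflection. This map preserves the orientation. It
also lifts to the spin structures: for $n\ge 3$ the shell is simply connected, and for $n=2$
both spin structures on the annulus are the one that bounds a disc. We fix such lifts. By
Remark \ref{rem_extend} there is a family of metrics on $S^n$ for which all $i_r|_{A'_r}$ are
isometric. Let $W$ be the complement in $S^n$ of the concentric closed balls of radius
$\delta$. This is a slab, and $i_r(A''_r)\subset W$.

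\emph{The slabs $X_p$.} We glue the open set
\[
Y_p\cup\bigcup_{r\le p}\phi_{pr}(A'_r)\subset\Sigma_p
\]
to $W$ by identifying $\phi_{pr}(v)$ with $i_r(v)$ for $v\in A''_r$ and $r\le p$. By (b) the
shells $\phi_{pr}(A'_r)$ lie in distinct balls $B(z,3\delta)$, so this is the usual gluing of
a connected sum along each of them. The result $X_p$ is a Hausdorff manifold, and it inherits
an orientation, a family of metrics and a spin structure. As a set,
\begin{equation}\label{eqn_pieces}
X_p=Y_p\ \sqcup\ \bigsqcup_{r\le p}C_r\ \sqcup\ W,
\end{equation}
where $C_r$ is the sphere $|v|=\delta$ in $A_r$. The manifold $X_p$ is connected, because $Y_p$
and $W$ are connected and are joined along $C_p$.

For $p\le q$, the map $\phi_{qp}$ and the identity on $W$ respect the identifications. They
define a map $X_p\rightarrow X_q$ which is a local diffeomorphism and preserves all the
structure. It is injective, because it maps each piece in (\ref{eqn_pieces}) injectively into
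the corresponding piece of $X_q$. These morphisms are compatible with composition and with the
inclusions of $Y_p$ and $W$, which completes (\ref{eqn_zigzag}).
\end{proof*}

\subsection{The contractibility of the nerve}\label{ssec_main}

Combining the two stages we obtain our main result.

\begin{theorem}\label{thm_main}
For $d\ge 3$ the categories $\cat{Spac}^d$ and $\cat{SSpac}^d$ are contractible. In particular
their cohomology vanishes in all positive degrees, for every Abelian coefficient group, and
every functor from either category to a groupoid is naturally isomorphic to a constant functor.
\end{theorem}
\begin{proof*}
Let $\hat{\cat{C}}$ be the category of pairs $(M,S)$ with $S\in\func{H}(M)$. By Proposition
\ref{prop_hyp} and (H3), the map $|\hat{\cat{C}}|\rightarrow|\cat{C}|$ is a homotopy equivalence.
Applying (H2) to $\hat{\cat{C}}$, we see that every map from a sphere to $|\cat{C}|$ is homotopic
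to one induced by a diagram $(M_p)$ which admits compatible hypersurfaces $S_p\in\func{H}(M_p)$.
Lemmas \ref{lem_shrink} and \ref{lem_dev} give a diagram of slabs $S'_p$ and a natural
transformation $\Dev(S'_p)\rightarrow M_p$. The diagram $(S'_p)$ is null by Proposition
\ref{prop_sum}. Applying the functor $\Dev$ we find that $(M_p)$ is null too. Thus every map from
a sphere to the non-empty CW complex $|\cat{C}|$ is homotopic to a constant, and $|\cat{C}|$ is
contractible. The last statement follows from (H4).
\end{proof*}

In particular $H^1(\cat{SSpac};\Z_2)=0$, which answers the question left open in \cite{Sanders}.
The non-Abelian statement shows that no locally covariant theory can be twisted by its global
gauge group:

\begin{corollary}\label{cor_twist}
Let $\func{A}$ be any functor on $\cat{C}$ and $\mathcal{G}$ a group of natural automorphisms of
$\func{A}$. Suppose that $v$ assigns an element of $\mathcal{G}$ to each morphism, with
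$v(\chi'\circ\chi)=v(\chi')v(\chi)$. Then the functor $\func{A}^v$, which agrees with $\func{A}$ on
objects and maps $\chi:M\rightarrow N$ to $v(\chi)_N\circ\func{A}(\chi)$, is naturally isomorphic
to $\func{A}$.
\end{corollary}
\begin{proof*}
By Theorem \ref{thm_main} there are $t(M)\in\mathcal{G}$ with $v(\chi)=t(N)t(M)^{-1}$. The
naturality of $t(M)$ gives $\func{A}^v(\chi)\circ t(M)_M=t(N)_N\circ\func{A}(\chi)$.
\end{proof*}

\subsection{The exceptional case of two dimensions}\label{ssec_two}

Both stages of the proof used the fact that a point or a small ball does not disconnect a
hypersurface. In two dimensions the conclusion is indeed false, owing to a version of the Euler
class of circle bundles.

\begin{proposition}\label{prop_two}
$H^2(\cat{Spac}^2;\Z)\ne 0$.
\end{proposition}
\begin{proof*}
A two dimensional spacetime is diffeomorphic to $\R^2$ or to $\R\times S^1$. For a loop $\ell$ let
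$\deg\ell$ be zero in the first case, and its winding number around the oriented Cauchy circle in
the second. Morphisms preserve $\deg$. This is clear if the domain is simply connected. Otherwise a
spacelike Cauchy circle of the domain is mapped to a compact acausal spacelike hypersurface, which
projects onto a Cauchy surface of the target by an orientation preserving diffeomorphism.

Choose a base point $o_M$ in each spacetime and, for each $\psi:M\rightarrow N$, a path $a_{\psi}$
from $o_N$ to $\psi(o_M)$, constant if $\psi$ is an identity. Concatenating paths from left to right,
we set
\[
e(\psi',\psi):=\deg\left(a_{\psi'}\cdot\psi'(a_{\psi})\cdot a_{\psi'\psi}^{-1}\right).
\]
This is a $2$-cocycle, because both $e(\psi'',\psi'\psi)+e(\psi',\psi)$ and
$e(\psi''\psi',\psi)+e(\psi'',\psi')$ equal the degree of
$a_{\psi''}\cdot\psi''(a_{\psi'})\cdot\psi''\psi'(a_{\psi})\cdot a_{\psi''\psi'\psi}^{-1}$. Let $r$ be
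the rotation of a flat cylinder through half a turn. Then $e(\id,\id)=0$ and $e(r,r)$ is odd. If $e$
were the coboundary of a $1$-cochain $v$, we would have $v(\id)=0$ and $e(r,r)=2v(r)$, a contradiction.
\end{proof*}

The half turn lifts to an involution of the product spin structure on the cylinder, so the same
argument applies to two dimensional spin spacetimes.

\section{The uniqueness of the Dirac field}\label{sec_unique}

We now take $d=4$, work on $\cat{SSpac}$ and write $G:=Spin^0_{1,3}\simeq SL(2,\C)$. We classify flat
bundles first, then spinor bundles and Dirac structures, and finally we draw the consequences for the
quantum field. Representations of $G$ are always continuous and finite dimensional.

\subsection{Flat bundles}\label{ssec_flat}

\begin{definition}
A \emph{locally covariant bundle} is a functor $\func{V}$ which assigns to each object $M$ a real or
complex vector bundle $\func{V}(M)$ of finite rank over $M$, and to each morphism a smooth bundle map
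which covers it and is a linear isomorphism on each fiber. A \emph{connection} on $\func{V}$ is a
connection on each $\func{V}(M)$, preserved by all these maps. A \emph{parallel map} between two such
functors is a natural transformation whose components are fiberwise linear, cover the identity and
intertwine the connections.
\end{definition}

The rank of $\func{V}(M)$ does not depend on $M$, because $\cat{SSpac}$ is connected. For the same
reason a parallel map is determined by its value at a single point of a single spacetime. A vector
space $E$ defines the \emph{constant} bundle $M\mapsto M\times E$, with the trivial connection.

\begin{theorem}\label{thm_flat}
Every locally covariant bundle $\func{E}$ with a flat connection admits a parallel isomorphism to a
constant bundle.
\end{theorem}
\begin{proof*}
We first show that $\func{E}(M)$ has trivial holonomy. Any loop in $M$ is freely homotopic to an
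embedded circle $\ell$ in a spacelike Cauchy surface $\Sigma$. Let $T\Subset\Sigma$ be a tubular
neighbourhood of $\ell$, so that $T\simeq S^1\times\C$. There are two spin structures on $T$ up to
isomorphism. They are interchanged by $(\vartheta,z)\mapsto(\vartheta,e^{i\vartheta}z)$, because the
derivative of this map along $\ell$ generates $\pi_1(GL_+(3,\R))$. Hence, whichever spin structure $T$
inherits from $M$, there is an orientation preserving embedding $T\rightarrow\R^3$ which lifts to the
spin structures.

Let $T'\Subset T$ be a smaller tubular neighbourhood. Lemma \ref{lem_dev} and Remark \ref{rem_extend}
give a slab structure on $\R^3$ and morphisms
\[
M\longleftarrow\Dev(T')\longrightarrow\Dev(\R^3).
\]
The spacetime on the right is simply connected. The holonomy along $\ell$ is therefore trivial in
$\Dev(T')$, and hence in $M$.

It follows that the space $E(M)$ of parallel sections of $\func{E}(M)$ is mapped isomorphically onto
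each fiber. Pulling back sections along a morphism $M\rightarrow N$ is then an isomorphism
$E(N)\rightarrow E(M)$, and the inverses of these maps make $M\mapsto E(M)$ a functor into a groupoid.
By Theorem \ref{thm_main} there are a vector space $E$ and natural isomorphisms $E\rightarrow E(M)$.
Evaluating sections gives the required isomorphisms $M\times E\rightarrow\func{E}(M)$.
\end{proof*}

\subsection{Spinor bundles}\label{ssec_spinor}

A representation $\rho$ of $G$ defines a locally covariant bundle $\func{V}_{\rho}$, which assigns to $M$
the bundle associated to its spin frame bundle, with the connection induced by the Levi-Civita
connection. An intertwiner of representations induces a parallel map.

\begin{definition}\label{def_spinor}
A \emph{spinor bundle with connection} is a complex locally covariant bundle $\func{V}$ with a connection,
such that each $\func{V}(M)$ is isomorphic, as a bundle with connection, to $\func{V}_{\rho_M}(M)$ for some
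representation $\rho_M$.
\end{definition}

This is Definition 3.3 of \cite{Sanders}, with the added requirement that the induced connections are
natural. The representations and the isomorphisms for different $M$ are not assumed to be related in any
way.

\begin{theorem}\label{thm_spinor}
The functor $\rho\mapsto\func{V}_{\rho}$ is an equivalence from the category of complex representations of
$G$ to the category of spinor bundles with connection and their parallel maps.
\end{theorem}

The difficulty is that on a spacetime with small holonomy, such as $M_0$, the connection does not determine
$\rho_M$. We will recover the missing information by embedding small regions in sufficiently curved
spacetimes.

Call a point $y\in N$ \emph{regular} if the curvature $\Lambda^2T_yN\rightarrow so(T_yN)$ is surjective, and
call $N$ regular if it contains such a point. By the Ambrose-Singer Theorem (\cite{KN} Ch.~II, Theorem 8.1)
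the spin frame bundle of a regular spacetime has the holonomy group $G$. The parallel sections of an
associated bundle then correspond exactly to the invariant vectors of the representation.

Fix a spinor bundle with connection $\func{V}$ and let $\tau$ run through the irreducible complex
representations of $G$, up to equivalence. For regular $N$ let
\[
K_{\tau}(N)\subset\Hom(\func{V}_{\tau}(N),\func{V}(N))
\]
be the subbundle spanned by the global parallel sections. It is flat and its fibers are isomorphic to
$\Hom_G(\tau,\rho_N)$. Because $G$ is semisimple, $\rho_N$ is completely reducible, so the evaluation map
\begin{equation}\label{eqn_eval}
\bigoplus_{\tau}\func{V}_{\tau}(N)\otimes K_{\tau}(N)\longrightarrow\func{V}(N)
\end{equation}
is an isomorphism. A morphism $\chi:N\rightarrow N'$ of regular spacetimes pulls back parallel sections to
parallel sections, so $\chi^*K_{\tau}(N')\subset K_{\tau}(N)$. Comparing ranks in (\ref{eqn_eval}) we find
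\begin{equation}\label{eqn_K}
\chi^*K_{\tau}(N')=K_{\tau}(N).
\end{equation}

\begin{definition}
A \emph{probe} at $x\in M$ consists of a connected, open, causally convex neighbourhood $U$ of $x$, a morphism
$\chi:U\rightarrow N$ and a regular point $y\in N$ such that $\chi(x)\notin J^+(y)\cup J^-(y)$.
\end{definition}

\begin{lemma}\label{lem_probe}
There is a probe at every point $x$ of every object $M$. The subspace $(\chi^*K_{\tau}(N))_x$ of
$\Hom(\func{V}_{\tau}(M),\func{V}(M))_x$ does not depend on the choice of the probe.
\end{lemma}

The proof is given in appendix \ref{sec_proof}.

\smallskip\par\noindent\emph{Proof of Theorem \ref{thm_spinor}. }
Denote the subspace of Lemma \ref{lem_probe} by $\func{E}_{\tau}(M)_x$. Since $J^+(y)\cup J^-(y)$ is closed, a
probe at $x$ is also a probe at all nearby points. Hence $\func{E}_{\tau}(M)$ is a smooth subbundle of
$\Hom(\func{V}_{\tau}(M),\func{V}(M))$, which is preserved by the connection and is flat. A morphism
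$M\rightarrow M'$ turns a probe at $x$ into a probe at the image of $x$, so $\func{E}_{\tau}$ is a locally
covariant bundle with a flat connection. By (\ref{eqn_eval}), evaluation defines a parallel isomorphism
$\bigoplus_{\tau}\func{V}_{\tau}\otimes\func{E}_{\tau}\rightarrow\func{V}$. Theorem \ref{thm_flat} allows us to
replace each $\func{E}_{\tau}$ by a vector space $E_{\tau}$, and only finitely many of these are non-zero. Thus
$\func{V}\simeq\func{V}_{\rho}$ with $\rho=\bigoplus_{\tau}\tau\otimes E_{\tau}$.

Now let $t:\func{V}_{\rho}\rightarrow\func{V}_{\rho'}$ be a parallel map. On any one regular spacetime it is
induced by a unique intertwiner. The parallel map induced by this intertwiner agrees with $t$ on that spacetime,
and therefore on all spacetimes. So the functor is also full and faithful.
\hfill$\Box$\smallskip\par

\subsection{Dirac structures}\label{ssec_Dirac}

A Dirac structure in the sense of \cite{Sanders} Definition 3.11 involves an adjoint map $^+$, a charge
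conjugation $^c$ and a Clifford multiplication $\gamma$. We encode the adjoint in the form
$b(u,v):=\langle u^+,v\rangle$. The operations on cospinors are then fixed by duality, and the algebraic
relations take the following shape.

\begin{definition}\label{def_Dirac}
An \emph{algebraic Dirac structure} is a non-zero complex locally covariant bundle $\func{D}$ with a
non-degenerate Hermitean form $b$, an antilinear involution $^c$ and a linear map $\gamma$ from tangent vectors to
endomorphisms, all smooth and natural, such that
\begin{gather*}
\gamma(X)\gamma(Y)+\gamma(Y)\gamma(X)=2g(X,Y),\qquad b(\gamma(X)u,v)=b(u,\gamma(X)v),\\
(\gamma(X)u)^c=-\gamma(X)u^c,\qquad b(u^c,v^c)=-\overline{b(u,v)},
\end{gather*}
and $b(u,\gamma(X)u)\ge 0$ for future pointing time-like $X$. Its morphisms are the natural linear bundle maps over
the identity which preserve $b$ and commute with $^c$ and $\gamma$.

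A \emph{Dirac structure} is an algebraic Dirac structure in which $\func{D}$ is a spinor bundle with connection and
$b$, $^c$ and $\gamma$ are parallel. Morphisms of Dirac structures are required to be parallel as
well.\footnote{In \cite{Sanders} the compatibility of the connection with the morphisms of $\cat{SSpac}$ and with $^+$
and $^c$ is not listed separately, but it is what makes the Dirac operator natural and lets it intertwine these
operations. Our result for rank four, the case considered in Theorems 3.15 and 4.7 of \cite{Sanders}, makes no
assumption about connections.}
\end{definition}

Let $\mathcal{D}_0=(\func{D}_0,b_0,{}^c,\gamma_0)$ be the standard Dirac structure of rank four (\cite{Sanders}
Theorem 3.6). If $\func{E}$ is a non-zero real locally covariant bundle with a natural inner product $h$, then
$\mathcal{D}_0\otimes\func{E}$ is an algebraic Dirac structure, with the form $b_0\otimes h$ and with $^c$ and $\gamma$
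acting on the first factor.

\begin{lemma}\label{lem_factor}
Every algebraic Dirac structure $\mathcal{D}$ is canonically isomorphic to $\mathcal{D}_0\otimes\func{E}$, where the
fibers of $\func{E}$ consist of the linear maps from the fibers of $\func{D}_0$ to those of $\func{D}$ that commute with
$\gamma$ and $^c$.
\end{lemma}
\begin{proof*}
Let $\func{E}_{\C}$ be the bundle of linear maps that commute with $\gamma$. The complexified Clifford algebra at each
point is the full endomorphism algebra of the fiber of $\func{D}_0$. Hence $\func{E}_{\C}$ is a smooth bundle and the
evaluation $\func{D}_0\otimes_{\C}\func{E}_{\C}\rightarrow\func{D}$ is an isomorphism. The map
$T\mapsto{}^c\circ T\circ{}^c$ is an antilinear involution of $\func{E}_{\C}$, whose fixed points form $\func{E}$. So
$\func{D}\simeq\func{D}_0\otimes_{\R}\func{E}$, compatibly with $\gamma$ and $^c$.

For $T,T'$ in a fiber of $\func{E}$, let $T^{\dagger}$ be the adjoint with respect to $b_0$ and $b$. Then $T^{\dagger}T'$
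commutes with $\gamma_0$, so it is a scalar $h(T,T')$, i.e.
\[
b(Tu,T'v)=h(T,T')\,b_0(u,v).
\]
Replacing $u,v$ by $u^c,v^c$ shows that $h$ is real, and hence symmetric. For future pointing time-like $X$ the Hermitean
forms $b(\cdot,\gamma(X)\cdot)$ and $b_0(\cdot,\gamma_0(X)\cdot)$ are non-negative and non-degenerate, so they are positive
definite. Taking $T'=T$ and $v=\gamma_0(X)u$ we conclude that $h$ is positive definite. All these constructions are natural.
\end{proof*}

\begin{remark}
On a single spacetime with $H^1(M;\Z_2)\ne 0$ the algebraic relations do not fix the structure of rank four, because one may
tensor $\func{D}_0(M)$ with a non-trivial real line bundle. It is part of the next theorem that no such twist can be locally
covariant.
\end{remark}

\begin{theorem}\label{thm_Dirac}
\begin{enumerate}
\item Every algebraic Dirac structure of rank four is isomorphic to $\mathcal{D}_0$, and the isomorphism is unique up to one
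overall sign. There is exactly one connection for which $b$, $^c$ and $\gamma$ are parallel, and the isomorphism preserves it.
\item The functor $E\mapsto\mathcal{D}_0\otimes E$ is an equivalence from the category of non-zero finite dimensional real
inner product spaces and linear isometries to the category of Dirac structures.
\end{enumerate}
\end{theorem}
\begin{proof*}
In rank four the bundle $\func{E}$ of Lemma \ref{lem_factor} is a real line bundle with an inner product. Declaring its local
unit sections to be parallel defines a natural flat connection. By Theorem \ref{thm_flat} there is a natural parallel section
without zeros. Its length is constant, so we may normalise it to $1$. Natural unit sections of $\func{E}$ are the same as
isomorphisms $\mathcal{D}_0\rightarrow\mathcal{D}$. Two of them differ by a sign, which is constant because all spacetimes and the
category are connected. Such an isomorphism transports the connection of $\mathcal{D}_0$ to a connection with the stated
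property. Any other one differs from it by a one-form whose values commute with $\gamma$ and are therefore scalars. These scalars
are real because $^c$ is parallel and imaginary because $b$ is parallel, so they vanish.

Now let $\mathcal{D}$ be a Dirac structure of any rank. By Theorem \ref{thm_spinor} we may assume $\func{D}=\func{V}_{\rho}$. We
regard $\gamma$, $b$ and $^c$ as complex linear parallel maps
\[
\func{T}_{\C}\otimes\func{D}\rightarrow\func{D},\qquad
\overline{\func{D}}\otimes\func{D}\rightarrow\C,\qquad
\overline{\func{D}}\rightarrow\func{D},
\]
where $\func{T}_{\C}$ is the complexified tangent bundle. By the same theorem they are induced by intertwiners, and this holds for
$\mathcal{D}_0$ too. The construction of Lemma \ref{lem_factor} can therefore be carried out on the representation spaces. It yields
a real representation $\sigma$ of $G$, with an invariant inner product, such that
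$\mathcal{D}\simeq\mathcal{D}_0\otimes\func{V}_{\sigma}$ by a parallel isomorphism. The group $G$ is connected, simple and non-compact,
so it has no non-trivial finite dimensional orthogonal representation. Hence $\func{V}_{\sigma}$ is constant.

Finally, a morphism $\mathcal{D}_0\otimes E\rightarrow\mathcal{D}_0\otimes E'$ has the form $\id\otimes T$ at each point, where $T$ is
complex linear because the morphism commutes with $\gamma$, real because it commutes with $^c$ and isometric because it preserves $b$.
As it is natural and parallel, $T$ is constant. Conversely, every linear isometry $T$ defines a morphism.
\end{proof*}

Thus there is exactly one Dirac structure in each rank $4k$, up to isomorphism, its automorphism group is $O(k)$, and no other ranks
occur. In particular $\mathcal{D}_0$ admits a morphism into every Dirac structure, which is the property of an initial object asked for
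in \cite{Sanders} subsection 3.4. (It is not initial in the strict sense, since it has the automorphism $-1$.)

\subsection{The quantum Dirac field}\label{ssec_quant}

Fix a mass $m\ge 0$. For a Dirac structure $\mathcal{D}$, subsection 4.1 of \cite{Sanders} constructs a locally covariant theory
$\func{F}_{\mathcal{D}}$. Its $C^*$-algebras are generated by elements $B(f)$, where $f$ is a test-section of $\func{D}\oplus\func{D}^*$,
subject to the Dirac equation and the canonical anti-commutation relations. The fields $\psi$ and $\psi^+$ are the restrictions of $B$ to
the two summands.

\begin{corollary}\label{cor_quantum}
If $\mathcal{D}$ has rank four, then $\func{F}_{\mathcal{D}}$ is naturally isomorphic to $\func{F}_{\mathcal{D}_0}$, by an isomorphism which
intertwines the fields $\psi$ and $\psi^+$. If $\mathcal{D}$ has rank $4k$, then $\func{F}_{\mathcal{D}}$ is isomorphic in the same way to
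the theory $\func{F}_{\mathcal{D}_0\otimes\R^k}$ of $k$ standard Dirac fields of mass $m$.
\end{corollary}
\begin{proof*}
Let $t:\mathcal{D}_0\otimes\R^k\rightarrow\mathcal{D}$ be an isomorphism as in Theorem \ref{thm_Dirac}, extended to cospinors by
$t(u^+):=(tu)^+$. It preserves the pairing and the adjoints and it intertwines the Dirac operators. It then also intertwines their advanced
and retarded fundamental solutions, by uniqueness. So $B(f)\mapsto B(tf)$ respects the defining relations and extends to a $^*$-isomorphism on
each spacetime. These isomorphisms are natural because $t$ is.
\end{proof*}

In rank four the two isomorphisms $\pm t$ differ by the automorphism $B(f)\mapsto-B(f)$. They agree on the even subalgebras, where we recover
Theorem 4.7 of \cite{Sanders}.

\section{Conclusions}\label{sec_concl}

The categories of connected globally hyperbolic spacetimes and spin spacetimes are contractible in all dimensions $d\ge 3$, and not in dimension
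two. For $d\ge 3$ there are consequently no obstructions in their cohomology with constant coefficients, in any positive degree, and no
non-trivial twists of a theory by its global gauge group.

In four dimensions we have shown that local covariance leaves no freedom in the geometric description of spinor fields beyond the choice of a
representation of the Spin group. For the Dirac field the relations between the adjoint, charge conjugation and Clifford multiplication
determine the whole field theory, once the mass and the number of fields are given.

Our arguments use the freedom to change the metric and the spatial topology at will. They do not apply to subcategories in which Einstein's
equation or the topology of the Cauchy surfaces is prescribed, and we make no claim about the cohomology of those.

\appendix
\section{Proof of Lemma \ref{lem_probe}}\label{sec_proof}

\emph{Existence.} Choose a spacelike Cauchy surface $\Sigma$ through $x$ and coordinate balls $x\in B'\Subset B\Subset\Sigma$. Lemma
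\ref{lem_dev} makes $B$ a slab and identifies $U:=\Dev(B')$ with a connected, open, causally convex neighbourhood of $x$. Embed $B$ as a
bounded ball in $\R^3$, preserving the orientation. The embedding lifts to the spin structures because $B$ is simply connected. By Remark
\ref{rem_extend} we can extend the metrics from $B'$ to $\R^3$ in such a way that they equal $e^{2t}$ times the Euclidean metric outside a
compact set. This gives a morphism $U\rightarrow N:=\Dev(\R^3)$. Let $y\in\{0\}\times\R^3$ lie outside that compact set. Near $y$ the metric is
that of de Sitter spacetime, which has non-zero constant curvature, so $y$ is regular. It is not causally related to the image of $x$, because
$\{0\}\times\R^3$ is acausal.

\smallskip\noindent
\emph{Independence.} Let $(U_i,\chi_i:U_i\rightarrow N_i,y_i)$, $i=1,2$, be probes at $x$. Replacing both $U_i$ by the component of
$U_1\cap U_2$ that contains $x$, we may assume that $U_1=U_2=U$.

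Choose a coordinate ball $B\ni x$ in a spacelike Cauchy surface of $U$, and coordinate balls $B_i\ni y_i$ in spacelike Cauchy surfaces of $N_i$,
all with smoothly embedded compact closures. The causal relation of $N_i$ is closed, so if the balls are small enough,
$\chi_i(\overline{B})\cup\overline{B_i}$ is a compact acausal spacelike hypersurface with boundary. By Theorem \ref{thm_BS} it lies in a spacelike
Cauchy surface $\Sigma_i$ of $N_i$. From now on we identify $B$ with its image in each $\Sigma_i$.

Let $B'\Subset B$ be a smaller coordinate ball around $x$ and choose distinct points $z_1,z_2\in\partial B'$. The set
$\Sigma_i\setminus\overline{B'}$ is connected, so there is an arc in $\Sigma_i$ from $z_i$ to $y_i$ which meets $\overline{B'}$ only at $z_i$. Let
$L_i\Subset\Sigma_i$ be a connected open neighbourhood of this arc, so thin that the sets $L_1\cap\partial B'$ and $L_2\cap\partial B'$ are disjoint.
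Then $T_i:=B'\cup L_i$ is connected and relatively compact in $\Sigma_i$.

We apply Lemma \ref{lem_dev} to the diagram $N_1\leftarrow U\rightarrow N_2$, with the hypersurfaces $\Sigma_1,B,\Sigma_2$ and the subdiagram
$T_1,B',T_2$. This gives morphisms of slabs $T_1\leftarrow B'\rightarrow T_2$. Let $T$ be obtained by gluing $T_1$ and $T_2$ along $B'$, and nowhere
else. A pair of non-separated points of $T$ would have to come from a point of $\partial B'$ which belongs to both $T_1$ and $T_2$. There is no such
point, so $T$ is Hausdorff and hence a slab. We obtain morphisms
\[
N_1\longleftarrow\Dev(T_1)\longrightarrow\Dev(T)\longleftarrow\Dev(T_2)\longrightarrow N_2,
\]
all of which commute with the morphisms from $\Dev(B')$ into these five spacetimes. Each of the five contains $y_1$ or $y_2$ and is therefore regular.
By (\ref{eqn_K}), the five bundles $K_{\tau}$ have the same pull-back to $\Dev(B')$. The morphism $\Dev(B')\rightarrow N_i$ is the composition of
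$\Dev(B')\rightarrow U$ with $\chi_i$, and $x$ lies in $\Dev(B')$. Hence $(\chi_1^*K_{\tau}(N_1))_x=(\chi_2^*K_{\tau}(N_2))_x$.
\hfill$\Box$

\end{document}
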